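# When Are Independent Mechanisms Enough? A Converse to the Information Deficiency Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richardson, Peters, and Halpern showed that a distribution has non-positive information deficiency whenever it is (QIM-)compatible with a directed hypergraph. We strengthen this test and prove a converse to the stronger version. Compatibility forces certain conditional independencies on the acyclic "root" of the hypergraph. Given these, it is governed by one number, the *tilted deficiency*. This number is at most $0$ for every compatible distribution, and it guarantees exact compatibility once it falls below $-\log\log(2M)-O(1)$, where $M$ is the size of the support. The gap is optimal up to the constant. We also determine the QIM scoring function up to an additive error that is independent of the alphabets. Finally, we settle two open problems: deciding compatibility is $\exists\mathbb R$-complete, even for a fixed hypergraph, and the two orientations of the 3-cycle are compatible with different distributions.

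## 1 Introduction

A Bayesian network tells us exactly which distributions its mechanisms can produce: those that satisfy its conditional independencies. Much less is known once mechanisms form cycles or share targets. Their equations may then have several solutions or none [4], and one must decide what it means for them to produce a distribution. One option is to fix a rule that assigns a single distribution to each model [7]. Richardson, Peters, and Halpern [14] instead allow any way of choosing among the solutions, and ask only that the noise variables of the mechanisms be independent. They call the resulting notion *QIM-compatibility* of a distribution $\mu$ with a directed hypergraph $\mathcal A$, written $\mu\models\Diamond\mathcal A$.

Their main general result [14, Theorem 7] concerns the information deficiency $\mathit{IDef}$ of probabilistic dependency graphs [13]:
$$\mu\models\Diamond\mathcal A\quad\Longrightarrow\quad \mathit{IDef}_{\mathcal A}(\mu)\le 0. \tag{1}$$
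To our knowledge, this has remained the strongest general entropy test for compatibility. They also show that its converse fails. This leaves two questions: *what does the test miss, and does any test of this kind certify compatibility?*

We answer both. Compatibility of $\mu$ bounds the deficiency of *every* distribution $\nu$, by $\mathit{IDef}_{\mathcal A}(\nu)\le D(\nu\|\mu)$. The tilted deficiency records the worst violation of inequalities of this form, so it cannot be positive (Theorem 3). Our main result is that a slightly negative tilted deficiency suffices for exact compatibility, for every hypergraph (Theorem 4). The slack required is doubly logarithmic in the size of the support, and in general this much is needed (Example 2). It follows that the sign of the tilted deficiency decides whether many independent copies of $\mu$ are compatible (Corollary 5).

The original deficiency has converses too. Taken over sub-hypergraphs, it governs approximate compatibility (Corollary 6), and it gives the exact growth rate of the scoring function of [14] (Theorem 7). One might hope for a simple exact criterion with no slack, but there are obstacles. Compatibility depends on the orientation of a 3-cycle, which these entropy tests cannot detect (Theorem 8), and deciding it is $\exists\mathbb R$-complete (Theorem 9). Both questions were left open in [14, Section 5].

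The closest work in technique is that of Liu, Yassaee, and Verdú [12]. They combine Hall's theorem with an exponential bound on a weighted count, in order to simulate a distribution approximately by selecting from independent codebooks. We follow that outline, using Janson's inequality [11]. Exact compatibility needs more, because the equations must have an admissible solution with probability one. The main new step is a way of planting solutions that preserves the independence of the mechanisms.

## 2 QIM-Compatibility and Random Functions

Let $\mathcal X$ be a finite set of variables, each with finitely many values. An *outcome* $x$ is a joint setting of $\mathcal X$, and $x[S]$ is its restriction to $S\subseteq\mathcal X$. A *hypergraph* $\mathcal A$ is a set of $m\ge1$ arcs, where arc $a$ has sources $S_a\subseteq\mathcal X$ and targets $T_a\subseteq\mathcal X$. Throughout, $\mu$ is a distribution on all of $\mathcal X$, and $M=|\operatorname{supp}\mu|$. Logarithms are base 2.

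**Definition 1** ([14]). We write $\mu\models\Diamond\mathcal A$ if $\mu$ extends to mutually independent variables $(U_a)_{a\in\mathcal A}$ such that each $T_a$ is almost surely a function of $(S_a,U_a)$. Such an extension is a *witness*. □

For $\mathcal B\subseteq\mathcal A$, let $N_{\mathcal B}=\bigcup_{a\in\mathcal B}(S_a\cup T_a)$ and $x_{\mathcal B}=x[N_{\mathcal B}]$, and define
$$\mathit{IDef}_{\mathcal B}(\mu)=\sum_{a\in\mathcal B}\mathrm H_\mu(T_a\mid S_a)-\mathrm H_\mu(N_{\mathcal B}).$$
Given conditional probability distributions (cpds) $q_a(T_a\mid S_a)$, write $q_{\mathcal B}(x)=\prod_{a\in\mathcal B}q_a(x[T_a]\mid x[S_a])$. We reserve $p_a$ for $\mu(T_a\mid S_a)$.

Some arcs can be evaluated in order, as in a Bayesian network. Starting from the empty set of arcs, repeatedly add any arc whose sources are all targets of arcs already added. Call the result $\mathcal A_0$, and call $R=N_{\mathcal A_0}$ the *root*. Every arc of $\mathcal A_1=\mathcal A\setminus\mathcal A_0$ has a source outside $R$. For a dag, $\mathcal A_1$ is empty, and for a cycle, $\mathcal A_0$ is empty. Let $\mu_r=\mu(\cdot\mid R{=}r)$, where $r$ always ranges over values of positive probability.

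As is standard [3], we regard a mechanism as a random function $F_a$ from values of $S_a$ to values of $T_a$. An outcome $x$ *solves* a family $F$ of such functions if $F_a(x[S_a])=x[T_a]$ for every $F_a$ in the family. The family *hits* a set $E$ if some $x\in E$ solves it.

**Proposition 1.** *We have $\mu\models\Diamond\mathcal A$ iff both of the following hold:*

*(a) $\mathit{IDef}_{\mathcal A_0}(\mu)=0$;*

*(b) there are independent random functions $F=(F_a)_{a\in\mathcal A_1}$ such that $\Pr(F\text{ hits }E)\ge\mu_r(E)$ for all $r$ and all $E\subseteq\operatorname{supp}\mu_r$.*

Condition (a) is a conjunction of conditional independencies. The inequalities in (b) are Artstein's [2], familiar from models with multiple equilibria [9]. Our task is to determine when some *product* law for $F$ satisfies them. All proofs are in Appendix A.

## 3 QIM-Compatibility and Information Theory

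### 3.1 A Stronger Necessary Condition

**Definition 2.** For nonempty $\mathcal B\subseteq\mathcal A_1$, let
$$\Delta_{\mathcal B}(\mu)=\max_{\nu}\Big\{\sum_{a\in\mathcal B}\mathrm H_\nu(T_a\mid S_a)+\mathbb E_{x\sim\nu}\log\mu(x_{\mathcal B}\mid x[R])\Big\},$$
where $\nu$ ranges over distributions on $\operatorname{supp}\mu$. The *tilted deficiency* is $\mathit{TDef}_{\mathcal A}(\mu)=\max_{\mathcal B}\Delta_{\mathcal B}(\mu)$, or $-\infty$ if $\mathcal A_1$ is empty. □

Each $\Delta_{\mathcal B}$ is a concave maximization in $M$ unknowns. When the root is empty, the chain rule for relative entropy gives
$$\Delta_{\mathcal B}(\mu)=\max_\nu\big\{\mathit{IDef}_{\mathcal B}(\nu)-D(\nu\|\mu)\big\}.$$

Like the inequalities of Finner and of Brascamp and Lieb [5, 8], this quantity has both an entropic and a functional form. Write $\mu\otimes\mu'$ for the distribution in which each variable is the pair of its values in independent samples of $\mu$ and $\mu'$. Write $\mu^n$ for the $n$-fold product.

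**Proposition 2.** *With the infimum taken over cpds,*
$$\Delta_{\mathcal B}(\mu)=\inf_q\max_{x\in\operatorname{supp}\mu}\log\frac{\mu(x_{\mathcal B}\mid x[R])}{q_{\mathcal B}(x)}.$$
*Moreover, $\Delta_{\mathcal B}(\mu\otimes\mu')=\Delta_{\mathcal B}(\mu)+\Delta_{\mathcal B}(\mu')$.*

**Theorem 3.** *If $\mu\models\Diamond\mathcal A$, then $\mathit{IDef}_{\mathcal A_0}(\mu)=0$ and $\mathit{TDef}_{\mathcal A}(\mu)\le0$.*

Taking $\mathcal B=\mathcal A_1$ and adding the condition on the root gives $\mathit{IDef}_{\mathcal A}(\nu)\le D(\nu\|\mu)$ for all $\nu$. (On the root, $\mu(x[R])\le p_{\mathcal A_0}(x)$; see Appendix A.1.) The case $\nu=\mu$ is (1). The improvement is strict.

**Example 1.** Let $\mathcal A$ be the 3-cycle $X\to Y\to Z\to X$. Its deficiency is $-\mathrm I(X;Y;Z)$, the negative of the interaction information. A single arc has deficiency $-\mathrm H(S_a)\le-\mathrm I(X;Y;Z)$, and a pair of arcs has deficiency at most that of all three. Hence
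$$\mathit{TDef}_{\mathcal A}(\mu)=\max_\nu\big\{-\mathrm I_\nu(X;Y;Z)-D(\nu\|\mu)\big\}. \tag{2}$$
Let $\mu_{xor}$ be uniform on bit triples of even parity, and let $\mu$ mix $\mu_{xor}$, with weight $2/3$, and the point $(2,2,2)$, with weight $1/3$. Then $\mathrm I_\mu(X;Y;Z)\approx0.25$, so $\mu$ passes test (1) on every sub-hypergraph. But $\nu=\mu_{xor}$ gives $\mathit{TDef}_{\mathcal A}(\mu)\ge1-\log(3/2)>0$, so $\mu$ is not compatible. △

### 3.2 A Sufficient Condition

Our main result is that Theorem 3 is nearly an equivalence.

**Theorem 4.** *Let $C_m=4(m+1)^2\log(m+1)$. If $\mathit{IDef}_{\mathcal A_0}(\mu)=0$ and*
$$\mathit{TDef}_{\mathcal A}(\mu)\le-\log\log(2M)-C_m,$$
*then $\mu\models\Diamond\mathcal A$.*

For a dag, Theorems 3 and 4 reduce to the characterization of Bayesian networks in [14, Theorem 1]. In general they leave a window of width $\log\log(2M)+C_m$. Only the constant in this width can be improved.

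**Example 2.** Let $\mathcal A=\{\emptyset\to W,\ X\to Y\}$. Take $W$ uniform on $\{0,1\}^k$, take $X$ independent and uniform on $\{1,\dots,k\}$, and set $Y=W_X$. Then $R=\{W\}$ and $M=k2^k$, and
$$\mathit{TDef}_{\mathcal A}(\mu)=\max_\nu\mathrm H_\nu(Y\mid X)-\log k=1-\log k\le 2-\log\log(2M).$$
Yet $\mu$ is not compatible. Any function $f:\{1,\dots,k\}\to\{0,1\}$ misses $\operatorname{supp}\mu_w$ when $w$ is the complement of $f$, so Proposition 1(b) fails. △

Since $\mathit{TDef}_{\mathcal A}(\mu^n)=n\,\mathit{TDef}_{\mathcal A}(\mu)$, while the window grows only like $\log n$, the window disappears in the limit. Shared randomness has a similar effect. Let $\kappa_k$ be the distribution in which the root variables are constant and all other variables equal one uniform $k$-bit string.

**Corollary 5.** *Suppose that $\mathit{IDef}_{\mathcal A_0}(\mu)=0$.*

*(a) If $\mathit{TDef}_{\mathcal A}(\mu)<0$, then $\mu^n\models\Diamond\mathcal A$ for all large $n$. If $\mathit{TDef}_{\mathcal A}(\mu)>0$, then $\mu^n\models\Diamond\mathcal A$ for no $n$.*

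*(b) The least $k$ such that $\mu^n\otimes\kappa_k\models\Diamond\mathcal A$ is $n\max\{0,\mathit{TDef}_{\mathcal A}(\mu)\}+O(\log n)$.*

Part (b) puts a surprising observation of [14, Example 6] in context. There, one shared bit makes $\mu_{xor}$ compatible with the 3-cycle. The tilted deficiency of $\mu_{xor}$ is exactly 1, and in general the tilted deficiency is the rate at which shared bits must be supplied.

Part (a) cannot be extended to $\mathit{TDef}=0$. A point mass has all its powers compatible, while Example 2 with $k=2$ has none. To see the latter, fix a function $f$ on $\{1,2\}^n$. Each of its $2^n$ inputs gives a solution for a $2^{-n}$ fraction of the values of $W$. The sets for the two constant inputs intersect, so some value of $W$ is left without a solution.

If we allow a small error, tilting is unnecessary. Let $d_n$ be the total variation distance from $\mu^n$ to the set of distributions compatible with $\mathcal A$.

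**Corollary 6.** *If $\mathit{IDef}_{\mathcal B}(\mu)<0$ for every nonempty $\mathcal B\subseteq\mathcal A$, then $d_n\to0$. If $\mathit{IDef}_{\mathcal B}(\mu)>0$ for some $\mathcal B\subseteq\mathcal A$, then $d_n\to1$.*

The first hypothesis forces the root to be empty. For the 3-cycle, the corollary gives the sign of interaction information an operational meaning. Independent pairwise mechanisms can approximate $\mu^n$ when $\mathrm I(X;Y;Z)>0$, and fail completely when $\mathrm I(X;Y;Z)<0$.

### 3.3 A Formula for the Scoring Function

The scoring function of [14] is an infimum over extensions $\nu$ of $\mu$ to finite noise variables $\mathcal U=(U_a)_{a\in\mathcal A}$:
$$\mathit{QIMInc}_{\mathcal A}(\mu)=\inf_\nu\Big\{\sum_a\mathrm H_\nu(U_a)-\mathrm H_\nu(\mathcal U)+\sum_a\mathrm H_\nu(T_a\mid S_a,U_a)\Big\}.$$
It vanishes exactly on compatible distributions, and it is at least $\mathit{IDef}_{\mathcal A}(\mu)$ [14, Theorem 9]. We can evaluate it up to a constant, with no optimization. Define
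$$\imath_{\mathcal B}(x)=\log\frac{\mu(x_{\mathcal B})}{p_{\mathcal B}(x)},\qquad \Phi_{\mathcal A}(\mu)=\mathbb E_\mu\log\sum_{\mathcal B\subseteq\mathcal A}2^{\imath_{\mathcal B}}.$$
Note that $\imath_\emptyset=0$ and $\mathbb E_\mu\imath_{\mathcal B}=\mathit{IDef}_{\mathcal B}(\mu)$.

**Theorem 7.** *For all $\mathcal A$ and $\mu$,*
$$\Phi_{\mathcal A}(\mu)-2m\le\mathit{QIMInc}_{\mathcal A}(\mu)\le\Phi_{\mathcal A}(\mu).$$
*Moreover, $0\le\mathit{QIMInc}_{\mathcal A}(\mu^n)-n\max_{\mathcal B\subseteq\mathcal A}\mathit{IDef}_{\mathcal B}(\mu)\le O(\sqrt n)$.*

So $\mathit{QIMInc}_{\mathcal A}(\mu^n)=o(n)$ *if and only if* $\mu$ passes test (1) on every sub-hypergraph. For the 3-cycle, the score per copy tends to $\max\{0,-\mathrm I_\mu(X;Y;Z)\}$.

## 4 QIM-Compatibility Beyond Entropy

Formula (2) is unchanged when the cycle is reversed. In linear non-Gaussian models, cycles can indeed be reversed without changing the set of distributions (see [6]). That is not so here.

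**Theorem 8.** *The following distribution is compatible with $X\to Y\to Z\to X$, but not with $X\to Z\to Y\to X$.*

| $(X,Y,Z)$ | 000 | 010 | 020 | 002 | 112 | 121 |
|---|---|---|---|---|---|---|
| $\mu$ | 1/6 | 1/6 | 1/6 | 1/12 | 1/12 | 1/3 |

In particular, the condition of Theorem 3 is not sufficient even for the 3-cycle.

Our last result locates the decision problem. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities has a real solution. It contains NP.

**Theorem 9.** *For each fixed $\mathcal A$, deciding whether $\mu\models\Diamond\mathcal A$, given $\mu$ as a table of rationals, is in $\exists\mathbb R$. The problem is $\exists\mathbb R$-complete for*
$$\mathcal A=\{\emptyset\to W,\ X_1\to Y_1,\ X_2\to Y_2,\ X_3\to Y_3\}.$$

## 5 Discussion and Conclusions

Outside a narrow window, compatibility is determined by entropy inequalities that can be checked by convex optimization. Inside the window, it can depend on orientation and can encode arbitrary polynomial systems.

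Several questions remain. Example 2 shows that the $\log\log$ term is needed for one hypergraph, but we do not know whether a constant window suffices for the 3-cycle. We also do not know whether the 3-cycle is itself computationally hard, and we have not characterized the distributions of tilted deficiency zero that have compatible powers. Finally, [14] allows unobserved nodes. Our criteria then apply to each extension of $\mu$ to those nodes, but they do not say how to find a good extension.

## A Proofs

### A.1 Random Functions and the Necessary Condition

**Proof of Proposition 1.** Number the arcs of $\mathcal A_0$ in the order they were added, so that $S_i\subseteq T_{<i}:=\bigcup_{j<i}T_j$. By the chain rule,
$$\mathit{IDef}_{\mathcal A_0}(\mu)=\sum_i\mathrm I_\mu(T_i;T_{<i}\mid S_i).$$

($\Rightarrow$) In a witness, write $T_a=f_a(S_a,U_a)$. By induction, $T_{<i}$ is a function of $(U_j)_{j<i}$, and so is independent of $U_i$. Hence each term above vanishes, which gives (a). Likewise, $R$ is independent of the functions $F_a=f_a(\cdot,U_a)$ for $a\in\mathcal A_1$. Given $R=r$, the outcome has law $\mu_r$ and solves $F$, which gives (b).

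($\Leftarrow$) By (a), $\mu(T_i\mid T_{<i})=p_i(T_i\mid S_i)$. For the arcs of $\mathcal A_0$, take independent random functions with $F_i(s)\sim p_i(\cdot\mid s)$. Evaluating them in order produces $r\sim\mu(R)$. Draw $F=(F_a)_{a\in\mathcal A_1}$ independently of these.

We now use the weighted Hall theorem [17]. It says that if $\alpha$ and $\beta$ are distributions on the two sides of a finite bipartite graph, and the neighborhood of every set $E$ has $\beta$-measure at least $\alpha(E)$, then they have a coupling supported on edges. By (b), for each $r$ there is therefore a coupling of $x\sim\mu_r$ with $F$ in which $x$ solves $F$. Draw $x$ from this coupling given $F$, and let $U_a=F_a$ for all $a\in\mathcal A$. This is a witness. ∎

**Proof of Proposition 2.** The function $(\nu,q)\mapsto\mathbb E_\nu\log[\mu(x_{\mathcal B}\mid x[R])/q_{\mathcal B}(x)]$ is continuous, linear in $\nu$, and convex in strictly positive $q$. By Gibbs' inequality, its infimum over $q$ is the expression maximized in Definition 2, and allowing zeros in $q$ does not lower this infimum. Since $\nu$ ranges over a compact simplex, the minimax theorem [16] lets us exchange the maximum and the infimum. This proves the formula. For additivity, product choices of $\nu$ give $\ge$, and product choices of $q$ give $\le$. ∎

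**Proof of Theorem 3.** Take $F$ from Proposition 1, and let $q_a(t\mid s)=\Pr(F_a(s)=t)$. Fix $x\in\operatorname{supp}\mu_r$ and a nonempty $\mathcal B\subseteq\mathcal A_1$. Let $E$ consist of the outcomes in $\operatorname{supp}\mu_r$ that agree with $x$ on $N_{\mathcal B}$. To hit $E$, we need $F_a(x[S_a])=x[T_a]$ for all $a\in\mathcal B$. Hence $\mu_r(x_{\mathcal B})\le q_{\mathcal B}(x)$, and Proposition 2 gives $\Delta_{\mathcal B}(\mu)\le0$. ∎

Condition (a) of Proposition 1 gives $\mu(x[R])=p_{\mathcal A_0}(x)$ on the support. Together with the case $\mathcal B=\mathcal A_1$ above, this yields $\mu(x_{\mathcal A})\le p_{\mathcal A_0}(x)\,q_{\mathcal A_1}(x)$. Taking logarithms, averaging over $\nu$, and applying Gibbs' inequality proves the bound $\mathit{IDef}_{\mathcal A}(\nu)\le D(\nu\|\mu)$ stated after Theorem 3.

### A.2 The Sufficient Condition

If $\mathcal A_1$ is empty, Theorem 4 follows from Proposition 1. Since $C_m$ is increasing, in the next lemma and in the proof of Theorem 4 we may take $m=|\mathcal A_1|\ge1$. A *cell* is a pair $(a,s)$, where $a\in\mathcal A_1$ and $s$ is a value of $S_a$. The cells of an outcome $x$ are the $m$ pairs $(a,x[S_a])$.

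**Lemma 10.** *Let the entries $F_a(s)$, one per cell, be independent. Suppose that $F_a(s)$ equals $t$ with probability $q_a(t\mid s)$, and is undefined with any remaining probability. Let $\pi$ be a distribution with $\pi(x_{\mathcal B})\le\delta\,q_{\mathcal B}(x)$ for all $x\in\operatorname{supp}\pi$ and all nonempty $\mathcal B\subseteq\mathcal A_1$. Then, for all $E\subseteq\operatorname{supp}\pi$,*
$$\Pr(F\text{ misses }E)\le\exp\Big(-\frac{\pi(E)}{2^m\delta}\Big).$$

**Proof.** Regard each entry as a set of at most one value. Call $x$ *open* if, for every $a$, the set at cell $(a,x[S_a])$ contains $x[T_a]$. One cell at a time, replace the set at $(a,s)$ by a set that contains each $t$ independently with probability $q_a(t\mid s)$.

Condition on all other cells. The event that some $x\in E$ is open is then either certain, or is the event that the set at $(a,s)$ meets a fixed set $K$. The latter has probability $\sum_{t\in K}q_a(t\mid s)$ before the replacement, and at most that afterwards. So it suffices to prove the bound after all replacements, when each triple $(a,s,t)$ is present independently.

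The rest is Janson's argument [11], with weights as in [12]. Let $I_x$ indicate that $x$ is open, and let
$$Z=\sum_{x\in E}\frac{\pi(x)I_x}{q_{\mathcal A_1}(x)}.$$
For each $x\in E$, write $Z=Z_x+Z'_x$, where $Z_x$ contains the terms of those $x'$ that share a triple with $x$. Grouping these $x'$ by the set $\mathcal B$ of arcs on which they share a triple gives
$$\mathbb E[Z_x\mid I_x=1]\le\sum_{\mathcal B\ne\emptyset}\frac{\pi(x_{\mathcal B})}{q_{\mathcal B}(x)}\le d:=2^m\delta.$$

Let $\psi(\lambda)=\mathbb Ee^{-\lambda Z}$. Decreasing functions of independent variables are positively correlated [10], and $Z'_x\le Z$ is independent of $I_x$. Together with Jensen's inequality, this gives
$$-\psi'(\lambda)=\sum_{x\in E}\pi(x)\,\mathbb E[e^{-\lambda Z}\mid I_x=1]\ge\sum_{x\in E}\pi(x)\,\mathbb E[e^{-\lambda Z_x}\mid I_x=1]\;\mathbb Ee^{-\lambda Z_x'}\ge\pi(E)e^{-\lambda d}\psi(\lambda).$$
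Integrating $-\psi'/\psi$ over $[0,\infty)$ yields $\Pr(Z=0)\le e^{-\pi(E)/d}$. ∎

**Proof of Theorem 4.** We construct $F$ satisfying Proposition 1(b).

*Step 0: parameters.* For each nonempty $\mathcal B\subseteq\mathcal A_1$, choose cpds that come within 1 of the infimum in Proposition 2, and extend them arbitrarily to all of $\mathcal A_1$. For each arc, let $q_a$ be the average of these fewer than $2^m$ cpds. Then, with $\delta=2^{\mathit{TDef}_{\mathcal A}(\mu)+m^2+1}$,
$$\mu_r(x_{\mathcal B})\le\delta\,q_{\mathcal B}(x)\qquad\text{for all } r,\ x\in\operatorname{supp}\mu_r,\ \emptyset\ne\mathcal B\subseteq\mathcal A_1. \tag{3}$$
Taking $\mathcal B=\{a\}$ and summing over the values of $T_a$ shows that $\mu_r(S_a{=}s)\le\delta$ for every cell. Put
$$d=2^m\delta,\qquad\theta=(m+1)^{-m},\qquad\epsilon=\frac\theta4,\qquad\eta=\frac{\theta}{12m(m+1)}.$$
We have $C_m\ge m^2+2m+2+m\log(1/\eta)$ and $\ln(3(m+1)M)\le2^m\log(2M)$. The hypothesis of the theorem therefore gives
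$$\tau:=\exp\Big(-\frac{\eta^m}{2d}\Big)\le\frac1{3(m+1)M}.$$
In particular, $d\le\eta^m/2\le\theta^2/2$.

*Step 1: planting solutions.* Call $x$ *$r$-heavy* if $\mu_r(x)\ge1/(2M)$. The $r$-heavy outcomes have $\mu_r$-measure at least $1/2$.

Give each cell an independent color, equal to each $j\in\{1,\dots,m+1\}$ with probability $\eta$, and equal to $0$ otherwise. Also draw independent values $g_a(s)\sim q_a(\cdot\mid s)$. We claim that, with positive probability, both of the following hold for every $r$.

- **(P1)** For each $j\ge1$, some $r$-heavy outcome solves $g$ and has all of its cells colored $j$.
- **(P2)** For each $a$, the $\mu_r$-probability that the cell $(a,x[S_a])$ has nonzero color is at most $\epsilon/m$.

For (P1), apply Lemma 10 to the restriction of $g$ to the cells of color $j$. This replaces $q_a$ by $\eta q_a$, and $\delta$ by $\delta\eta^{-m}$. For given $r$ and $j$, the failure probability is at most $\tau$.

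For (P2), the quantity in question is a sum $V$ of independent terms in $[0,\delta]$, with mean $\lambda=(m+1)\eta=\epsilon/(3m)$. Since $2^y\le1+y$ on $[0,1]$, we have $\mathbb E2^{V/\delta}\le e^{\lambda/\delta}$. Hence
$$\Pr(V\ge3\lambda)\le(e/8)^{\lambda/\delta}\le e^{-\lambda/\delta}\le\tau.$$

There are at most $M$ values of $r$, and $(2m+1)M\tau<1$, so the claim holds. Fix colors and values $g$ with both properties.

*Step 2: the mechanisms.* Each arc $a\in\mathcal A_1$ privately draws $j_a$ uniformly from $\{1,\dots,m+1\}$. On cells of color $0$ or $j_a$, it draws fresh independent values $F_a(s)\sim q_a(\cdot\mid s)$. On all other cells, it sets $F_a(s)=g_a(s)$. The functions $F_a$ are independent.

*Step 3: the hitting inequalities.* Fix $r$ and $E\subseteq\operatorname{supp}\mu_r$. There are three cases.

1. *$E$ contains every $r$-heavy outcome.* There are $m$ arcs and $m+1$ nonzero colors, so some color $j$ differs from every $j_a$. The outcome that (P1) provides for $j$ solves $F$. Thus $F$ hits $E$ with probability 1.

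2. *$E$ omits an $r$-heavy outcome, and $\mu_r(E)\ge2\epsilon$.* By (P2), the outcomes of $E$ whose cells all have color 0 carry measure at least $\epsilon$. These cells are always drawn fresh. By (3) and Lemma 10,
$$\Pr(F\text{ misses }E)\le e^{-\epsilon/d}\le\tau\le\frac1{2M}\le1-\mu_r(E).$$

3. *$\mu_r(E)<2\epsilon=\theta/2$.* For each outcome, at least one of the $1/\theta$ vectors $(j_a)_a$ makes all its cells fresh. So a single vector does this for a subset of $E$ of measure at least $\theta\mu_r(E)$. That vector is drawn with probability $\theta$. By Lemma 10, and since $d\le\theta^2/2$,
$$\Pr(F\text{ hits }E)\ge\theta\big(1-e^{-\theta\mu_r(E)/d}\big)\ge\frac\theta2\min\Big\{1,\frac{\theta\mu_r(E)}d\Big\}\ge\mu_r(E).$$

Proposition 1 now gives $\mu\models\Diamond\mathcal A$. ∎

**Proof of Corollary 5.** We may assume that $\mathcal A_1\ne\emptyset$. Every arc of $\mathcal A_1$ has a source outside $R$, so $\Delta_{\mathcal B}(\kappa_k)=-k$ for every nonempty $\mathcal B\subseteq\mathcal A_1$. By Proposition 2,
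$$\mathit{TDef}_{\mathcal A}(\mu^n\otimes\kappa_k)=n\,\mathit{TDef}_{\mathcal A}(\mu)-k.$$
This distribution satisfies the condition on the root, and its support has size $M^n2^k$. Taking $k=0$ in Theorems 3 and 4 gives (a).

For (b), Theorem 3 requires $k\ge n\,\mathit{TDef}_{\mathcal A}(\mu)$. Theorem 4 applies once $k-n\,\mathit{TDef}_{\mathcal A}(\mu)\ge\log(1+n\log M+k)+C_m$. This holds for $k=\lceil n\max\{0,\mathit{TDef}_{\mathcal A}(\mu)\}+\log n+c\rceil$, where $c$ is a sufficiently large constant. ∎

**Proof of Corollary 6.** Here $p$ and $\imath$ refer to $\mu^n$, so each $\imath_{\mathcal B}$ is a sum of $n$ independent terms of mean $\mathit{IDef}_{\mathcal B}(\mu)$.

Under the first hypothesis, $R=\emptyset$, because an arc with no sources has deficiency 0. For small $\gamma>0$, let $G$ be the event that $\imath_{\mathcal B}\le-\gamma n$ for all nonempty $\mathcal B$. Its probability tends to 1. For large $n$, the distribution $\mu'=\mu^n(\cdot\mid G)$ satisfies
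$$\mu'(x_{\mathcal B})\le2\mu^n(x_{\mathcal B})\le2^{1-\gamma n}p_{\mathcal B}(x)$$
on its support. So $\mathit{TDef}_{\mathcal A}(\mu')\le1-\gamma n$, and Theorem 4 shows that $\mu'$ is compatible for large $n$. Thus $d_n\to0$.

Now suppose that $\gamma=\mathit{IDef}_{\mathcal B}(\mu)>0$, and let $\mu'$ be any compatible distribution. A witness gives cpds $q_a(t\mid s)=\Pr(f_a(s,U_a)=t)$, and independence gives $\mu'(x_{\mathcal B})\le q_{\mathcal B}(x)$. Let $G$ be the set of values of $N_{\mathcal B}$ in the support of $\mu^n$ for which $\imath_{\mathcal B}\ge\gamma n/2$ and $q_{\mathcal B}\le n^mp_{\mathcal B}$. Since $\mathbb E_{\mu^n}[q_a/p_a]\le1$, Markov's inequality and the law of large numbers give $\mu^n(G)\to1$, uniformly in $q$. But $\mu'(G)\le n^m2^{-\gamma n/2}$. Thus $d_n\to1$. ∎

### A.3 The Scoring Function

**Proof of Theorem 7.** *Upper bound.* We use the Jensen-inequality technique of [18]. Let $Q$ be the law of $(F_a)_{a\in\mathcal A}$ with independent entries $F_a(s)\sim p_a(\cdot\mid s)$, where $p_a(\cdot\mid s)$ is arbitrary if $s$ has probability zero. Draw $x\sim\mu$, draw $F$ from $Q$ conditioned on $x$ solving it, and set $U_a=F_a$. Call the resulting joint distribution $\nu$.

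The terms $\mathrm H_\nu(T_a\mid S_a,U_a)$ vanish. Since $Q$ is a product over arcs, the remaining terms total at most $D(\nu(F)\|Q)=\mathbb E_\nu\log Z(F)$, where
$$Z(f)=\frac{\nu(f)}{Q(f)}=\sum_{x'\in\operatorname{supp}\mu}\frac{\mu(x')\,\mathbb 1[x'\text{ solves }f]}{p_{\mathcal A}(x')}.$$
Condition on $x$. Given $x'$, let $\mathcal B=\{a:x'[S_a]=x[S_a]\}$. The term for $x'$ has mean zero unless $x'_{\mathcal B}=x_{\mathcal B}$, in which case its mean is $\mu(x')/p_{\mathcal B}(x)$. Hence $\mathbb E[Z\mid x]\le\sum_{\mathcal B}2^{\imath_{\mathcal B}(x)}$. Jensen's inequality gives $\mathbb E_\nu\log Z\le\Phi_{\mathcal A}(\mu)$.

*Lower bound.* Fix any extension $\nu(x,u)$ of $\mu$, and complete the cpds $\nu(T_a\mid S_a,U_a)$ arbitrarily where they are undefined. The objective in the definition of $\mathit{QIMInc}$ equals $\mathbb E_\nu\log L$, where
$$L(x,u)=\frac{\nu(u)}{\prod_a\nu(u_a)\,\nu(x[T_a]\mid x[S_a],u_a)}.$$
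Let $q_a(t\mid s)=\sum_{u_a}\nu(u_a)\nu(t\mid s,u_a)$ and $J_{\mathcal B}(x)=\mu(x_{\mathcal B})/q_{\mathcal B}(x)$. Bound the factors $\nu(x[T_a]\mid x[S_a],u_a)$ with $a\notin\mathcal B$ by 1, sum out the variables outside $N_{\mathcal B}$, and use $\nu(x_{\mathcal B}\mid u)\le1$. This gives
$$\mathbb E_\nu\Big[\frac{J_{\mathcal B}}L\Big]\le\sum_{x_{\mathcal B}}J_{\mathcal B}(x)\sum_u\prod_{a\in\mathcal A}\nu(u_a)\prod_{a\in\mathcal B}\nu(x[T_a]\mid x[S_a],u_a)=\sum_{x_{\mathcal B}}\mu(x_{\mathcal B})=1, \tag{4}$$
where $x_{\mathcal B}$ ranges over values of positive probability.

Summing (4) over $\mathcal B$ and applying Jensen's inequality gives $\mathbb E\log\sum_{\mathcal B}J_{\mathcal B}\le\mathbb E\log L+m$. Also,
$$2^{\imath_{\mathcal B}}\le J_{\mathcal B}\prod_{a\in\mathcal A}\Big(1+\frac{q_a}{p_a}\Big),$$
and $\mathbb E\log(1+q_a/p_a)\le1$ because $\mathbb E[q_a/p_a]\le1$. Therefore $\Phi_{\mathcal A}(\mu)\le\mathbb E\log L+2m$.

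*Powers.* By (4) and the inequalities of Jensen and Gibbs, $\mathbb E\log L\ge\mathbb E\log J_{\mathcal B}\ge\mathit{IDef}_{\mathcal B}(\mu)$. Applied to $\mu^n$, this is the required lower bound. Under $\mu^n$, each $\imath_{\mathcal B}$ has mean $n\,\mathit{IDef}_{\mathcal B}(\mu)$ and standard deviation $O(\sqrt n)$. So
$$\Phi_{\mathcal A}(\mu^n)\le m+\mathbb E\max_{\mathcal B}\imath_{\mathcal B}\le n\max_{\mathcal B}\mathit{IDef}_{\mathcal B}(\mu)+O(\sqrt n).\qquad∎$$

### A.4 Results of Section 4

**Proof of Theorem 8.** Let $U_1\in\{0,1,2\}$ and $U_2,U_3\in\{0,1\}$ be independent and uniform. Consider the equations
$$Y=\min\{X+U_1,2\},\qquad Z=\begin{cases}0&U_2=0\\2&U_2=1,\ Y\le1\\1&U_2=1,\ Y=2,\end{cases}\qquad X=\begin{cases}Z&Z\le1\\U_3&Z=2.\end{cases}$$
Select $(X,Y,Z)$ to be

- $(0,U_1,0)$ if $U_2=0$;
- $(U_3,U_3,2)$ if $U_2=1$ and $U_1=0$;
- $(1,2,1)$ otherwise.

In each case the equations hold, and the selected outcome has law $\mu$. This is a witness for $X\to Y\to Z\to X$.

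Suppose now that independent random functions witness the reverse cycle, with $Z=f(X)$, $Y=g(Z)$, and $X=h(Y)$. Because 002 is in the support, some $f$ of positive probability has $f(0)=2$. Because 112 is in the support, some $g$ of positive probability has $g(2)=1$. Let $y=g(f(1))$. Because $0y0$ is in the support, some $h$ of positive probability has $h(y)=0$.

By independence, the triple $(f,g,h)$ has positive probability, so it has a solution in the support. A solution with $X=1$ would have $Y=y$, and hence $X=0$. A solution with $X=0$ must be 012, which is not in the support. This is a contradiction. ∎

**Proof of Theorem 9.** *Membership.* We bound the noise alphabets as in [15]. By Proposition 1 and its proof, a compatible $\mu$ has a witness $\bar\mu$ with finite noise. Hold fixed the kernel $\bar\mu(x\mid u)$ and the laws of all noise variables except $U_a$. Then $\mu$ is a mixture, indexed by the values of $U_a$, of distributions on $\operatorname{supp}\mu$. By Carathéodory's theorem, $M$ values of $U_a$ suffice. Do this for each arc in turn.

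A witness is then described by $M^{m+1}$ nonnegative unknowns $\bar\mu(x,u)$. The marginal and independence conditions are polynomial equations in these unknowns. Determination is expressed by $\bar\mu(x,u)\bar\mu(x',u')=0$ whenever, for some $a$, the two arguments agree on $U_a$ and $S_a$ but not on $T_a$. For fixed $\mathcal A$, this system has polynomial size.

*Hardness.* It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$, and $xy=1$ has a solution with all variables in $[1/2,2]$ [1]. Replace $x=1$ by $xx=1$. Replace $x+y=z$ by $z+z'=5/2$ and $x+y+z'=5/2$, with $z'$ a new variable. Every equation now says either that $xy=1$, or that two or three terms sum to $5/2$.

We let $W$ be uniform over a list of *tests*, and we specify $\mu_w$ for each test $w$. By Proposition 1, $\mu$ is compatible iff some independent $F_1,F_2,F_3$ *pass* every test, meaning that they satisfy the hitting inequalities for every $\mu_w$.

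Each $Y_i$ takes values in $\{0,1,2\}$. The values of $X_i$ are a symbol $\star$ and the *cells* of mechanism $i$, introduced below. Each cell $c$ has a set $O_c$ of allowed outputs, either $\{0,1\}$ (a *binary* cell) or $\{0,1,2\}$. No test uses other outputs, so we may assume that the output $F(c)$ of its mechanism lies in $O_c$. Write $P_c(y)=\Pr(F(c)=y)$.

Let $o$ be the setting in which $(X_i,Y_i)=(\star,0)$ for all $i$. Let $[c{=}y]$ be obtained from $o$ by changing the pair for $c$'s mechanism to $(c,y)$. Define $[c{=}y,c'{=}y']$ similarly, for cells of different mechanisms. The first test is the point mass on $o$, which forces $o$ to be a solution always. There are two further gadgets.

- A *lower bound* is a test with mass $\gamma$ on $[c{=}y]$ and the rest on $o$. It is passed iff $P_c(y)\ge\gamma$.

- A *link* between $(c,y)$ and a binary cell $c'$ of another mechanism, with parameter $\gamma\le1/25$, consists of two tests. The first has mass $\gamma$ on $[c{=}y,c'{=}1]$ and the rest on $o$. The second has mass $\gamma$ on $o$, mass $1/5$ on $[c{=}y']$ for each $y'\in O_c\setminus\{y\}$, and the rest on $[c'{=}0]$.

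The first test of a link is passed iff $P_c(y)P_{c'}(1)\ge\gamma$. In the second, $o$ is the only solution in the support when $F(c)=y$ and $F(c')=1$. So passing both tests forces
$$P_c(y)P_{c'}(1)=\gamma. \tag{5}$$

Conversely, suppose that (5) holds, that $P_{c'}(1)\le1/5$, and that $P_c(y')\ge1/5$ for all $y'\in O_c\setminus\{y\}$. Then the following selection of a solution has the law required by the second test. When $F(c')=1$, select $o$ if $F(c)=y$, and select $[c{=}y']$ if $F(c)=y'\ne y$. When $F(c')=0$ and $F(c)=y'\ne y$, select $[c{=}y']$ with the probability that brings its total mass to $1/5$. This is possible because $P_{c'}(1)P_c(y')\le1/5\le P_c(y')$. In all remaining cases, select $[c'{=}0]$.

We now encode the system.

- For each variable $x$, add a binary cell $c_x$ to mechanism 1, with lower bounds $P_{c_x}(1)\ge1/20$ and $P_{c_x}(0)\ge4/5$. We read off $x$ from $P_{c_x}(1)=1/(10x)$. The two bounds say exactly that $x\in[1/2,2]$.

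- For each equation $x_0+\dots+x_{\ell-1}=5/2$, add a cell $c$ to mechanism 2 with $O_c=\{0,\dots,\ell-1\}$. Link each $(c,j)$ to $c_{x_j}$ with $\gamma=1/25$. By (5), $P_c(j)=2x_j/5$. These probabilities sum to 1 iff the equation holds.

- For each equation $xy=1$, add binary cells $c$ and $c'$ to mechanisms 2 and 3, respectively. With $\gamma=1/100$, link $(c,1)$ to $c_x$, link $(c,1)$ to $c'$, and link $(c',1)$ to $c_y$. By (5), $P_c(1)=x/10$, then $P_{c'}(1)=1/(10x)$, and then $1/(10y)=x/10$. The last identity says that $xy=1$.

Thus passing all tests yields a solution of the system. Conversely, given a solution, draw all cells independently with the probabilities above, and set $F_i(\star)=0$. The side conditions of every link hold, so all tests are passed. The table of $\mu$ has polynomial size, which completes the reduction. ∎
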